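\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\title[Prism manifold surgeries via Reidemeister torsion]{The prism manifold realization problem for $0<q<p$ via Reidemeister torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballinger, Ni, Ochse and Vafaee determined which prism manifolds $P(p,q)$ with $0<q<p$ result from positive integral surgery on a knot in $S^3$. We give a short proof of their classification that uses neither correction terms nor changemaker lattices. Reidemeister torsion gives one identity for the Alexander polynomial of the knot, and the restrictions on $(p,q)$ follow by comparing coefficients.
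\end{abstract}

\maketitle

\section{Introduction}\label{sec:Introduction}

For coprime integers $p>1$ and $q$, the Seifert invariants
\[
(-1;(2,1),(2,1),(p,q))
\]
define an oriented prism manifold $P(p,q)$, whose first homology has order $4|q|$. Call $P(p,q)$ {\it realizable} if it is the result of a positive integral surgery on a knot in $S^3$. The realizable manifolds were found in \cite{PrismI} for $q<0$, in \cite{PrismII} for $q>p$, and in \cite{PrismIII} for $0<q<p$. The purpose of this paper is to give a simpler proof of the two main theorems of \cite{PrismIII}. The first is a bound on $p$.

\begin{theorem}[Ballinger--Ni--Ochse--Vafaee]\label{thm:Pbound}
Suppose that $q>0$ and $P(p,q)\cong S^3_{4q}(K)$. Then $p\le 2q+1$, and equality forces $K$ to be the torus knot $T(2q+1,2)$.
\end{theorem}

This bound was conjectured by Doig \cite[Conjecture~12]{Doig}. Since $p$ is odd for a realizable manifold, the range that remains is $q<p<2q$.

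\begin{theorem}[Ballinger--Ni--Ochse--Vafaee]\label{thm:Realization}
Let $q<p<2q$. There is a knot $K\subset S^3$ with $P(p,q)\cong S^3_{4q}(K)$ if and only if
\begin{equation}\label{eq:family}
q=\frac{r^2p-1}{r^2-2r-1}\qquad\text{and}\qquad p\equiv-2r+5\pmod{r^2-2r-1}
\end{equation}
for an odd integer $r\le-3$. When this holds, $P(p,q)\cong S^3_{4q}(K_0)$ for a Berge--Kang knot $K_0$, and every such $K$ satisfies $\widehat{HFK}(K)\cong\widehat{HFK}(K_0)$.
\end{theorem}

\begin{rmk}\label{rmk:congruence}
The congruence in \eqref{eq:family} follows from the equation, because
\[
r^2(-2r+5)=1+(1-2r)(r^2-2r-1).
\]
\end{rmk}

\subsection{The spherical manifold realization problem}
Greene \cite{Greene} found all lens spaces that arise from integral surgery on knots, and Gu \cite{Gu} treated the tetrahedral, octahedral and icosahedral manifolds. The papers \cite{PrismI,PrismII} follow Greene's method: a sharp four-manifold bounded by $P(p,q)$ gives a changemaker lattice, and the possible lattices are then enumerated. For $q<p<2q$ no sharp four-manifold is available. The proof of Theorem~\ref{thm:Realization} in \cite{PrismIII} therefore develops a theory of sharp cobordisms, derives a refined changemaker condition, and ends with a case analysis of lattices. Theorem~\ref{thm:Pbound} is proved there separately, using correction terms and the Casson--Walker invariant. We know of no other earlier proof of either theorem.

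\subsection{Methodology}
We replace all of these steps with the following identity in the group ring
\[
R=\Z[T]/(T^{4q}-1).
\]

\begin{theorem}\label{thm:restriction}
Suppose that $q>0$ and $P(p,q)\cong S^3_{4q}(K)$. Then there is an odd integer $m$ with
\begin{equation}\label{eq:m}
1\le m\le q,\qquad m^2(p+2q)\equiv1\pmod{4q},
\end{equation}
and there is an element $F=\pm T^j\Delta_K(T)$ of $R$, such that
\begin{equation}\label{eq:main}
(1-s)(1-x)\,F=(2-T-T^{-1})(1-s+s^2-\cdots+s^{p-1}),
\end{equation}
where $s=T^m$ and $x=s^{p+2q}$.
\end{theorem}

To prove it, we compute the Reidemeister torsion of $P(p,q)$ twice: from the exterior of $K$, and from the exterior of a singular fiber of order two.

By results of Ozsv\'ath and Szab\'o, the coefficients of $F$ lie in $\{-1,0,1\}$. We reduce $F$ modulo $s^{2q}-1$ and consider the coefficients $a_0,\dots,a_{q-1}$ of the even powers of $s$. Equation~\eqref{eq:main} shows that each $a_u$ is $\pm1$ and that their sum is $(p-1)/2$, which gives $p\le2q+1$. It also shows where the sequence changes sign. When $p>q$, this lets us compute the sum a second time, and the result is \eqref{eq:family} with $r=-m$.

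Comparing the Alexander polynomials of two knots in one manifold is an idea of Fox and Brody \cite{Brody}. It has been applied to lens space surgeries by Kadokami and Yamada \cite{KY}, Rasmussen \cite{Rasmussen} and Tange \cite{Tange}; the last two papers combine it with the Ozsv\'ath--Szab\'o restrictions on the coefficients, as we do. Kadokami \cite{Kadokami} used Reidemeister torsion to study Seifert fibered surgeries. For prism manifolds, Ni and Zhang \cite{NiZhang} proved that $p=|\Delta_K(-1)|$, which is \eqref{eq:main} at $T=-1$, and that $p<4|q|$. Our contribution is the deduction of the classification from \eqref{eq:main}.

No result of \cite{PrismIII} is used. As in that paper, we quote the existence of the Berge--Kang surgeries from \cite{PrismI}, and the characterization of $T(2q+1,2)$ by its $4q$--surgery from \cite{NiZhang}. Neither plays a part in restricting $(p,q)$. Donaldson's theorem enters only through the standard inequality for $\tau$ recalled in Theorem~\ref{thm:tau}.

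\subsection{Notations}
We assume $q>0$ from now on, and homeomorphisms preserve orientation. First homology groups are written multiplicatively. The Alexander polynomial is normalized by $\Delta_K(T)=\Delta_K(T^{-1})$ and $\Delta_K(1)=1$, so its constant coefficient is odd. Its largest exponent is denoted $\deg\Delta_K$.

\subsection{Organization}
Section~\ref{sec:Floer} bounds the coefficients and the degree of $\Delta_K$. Section~\ref{sec:torsion} proves Theorem~\ref{thm:restriction}, and Section~\ref{sec:Pbound} deduces Theorem~\ref{thm:Pbound}. In Section~\ref{sec:case} we find the possible pairs with $q<p<2q$. In Section~\ref{sec:Realization} we show that such a pair determines $\Delta_K$, and complete the proof of Theorem~\ref{thm:Realization}.

\section{Input from Heegaard Floer homology}\label{sec:Floer}

We recall two theorems of Ozsv\'ath and Szab\'o. The first applies to our knots because spherical manifolds are L-spaces \cite[Proposition~2.3]{OSzLens}.

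\begin{theorem}[{\cite[Theorem~1.2 and its corollaries]{OSzLens}}]\label{thm:Lspace}
Suppose that a positive integral surgery on $K\subset S^3$ is an L-space. Then the coefficients of $\Delta_K$ lie in $\{-1,0,1\}$, the bigraded group $\widehat{HFK}(K)$ is determined by $\Delta_K$, and $\tau(K)=\deg\Delta_K$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{OSzTau}}]\label{thm:tau}
Let $X$ be a smooth, compact, oriented four-manifold with $\partial X=S^3$ and $b_1(X)=b_2^+(X)=0$. If $\Sigma\subset X$ is a smoothly embedded oriented surface with boundary $K\subset S^3$, then
\[
2\tau(K)+\big|[\Sigma]\big|+[\Sigma]\cdot[\Sigma]\le2g(\Sigma),
\]
where $\big|[\Sigma]\big|$ is the $L^1$ norm of $[\Sigma]$ in a basis that diagonalizes the intersection form.
\end{theorem}

The next lemma is a weak form of the genus bounds that Greene \cite{GreeneCabling} obtained from negative definite fillings. The filling in its proof also appears in \cite{PrismIII}.

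\begin{lemma}\label{lem:degree}
If $P(p,q)\cong S^3_{4q}(K)$, then $\deg\Delta_K<2q$. In particular, the coefficients of the image of $\Delta_K$ in $R$ lie in $\{-1,0,1\}$.
\end{lemma}
\begin{proof}
A prism manifold has a second Seifert fibration, with base $\mathbb RP^2$ and at most one singular fiber \cite{Orlik}. Hence $P(p,q)$ is the oriented boundary of a linear plumbing $Z$ of one disk bundle over $\mathbb RP^2$ and a possibly empty chain of disk bundles over $S^2$ with Euler numbers at most $-2$; see \cite{Neumann}. We have $b_1(Z)=0$. The spheres form a basis of $H_2(Z;\Q)$, so $Z$ is negative definite.

Let $W$ be the two-handle cobordism from $S^3$ to $S^3_{4q}(K)$, and put $X=Z\cup(-W)$. Then $\partial X=S^3$. The pieces are glued along a rational homology sphere, so $b_1(X)=b_2^+(X)=0$. The core of the handle gives a disk $\Sigma\subset X$ with boundary $K$ and $[\Sigma]\cdot[\Sigma]=-4q$. By Theorems~\ref{thm:Lspace} and~\ref{thm:tau},
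\[
2\deg\Delta_K=2\tau(K)\le4q-\big|[\Sigma]\big|<4q.
\]
Thus the exponents of $\Delta_K$ are distinct modulo $4q$, and the last assertion follows from Theorem~\ref{thm:Lspace}.
\end{proof}

\section{The Reidemeister torsion of $P(p,q)$}\label{sec:torsion}

In this section we recall the surgery formula for torsion and use it to prove Theorem~\ref{thm:restriction}.

\subsection{The surgery formula}
Let $Y$ be a closed oriented three-manifold for which $H=H_1(Y)$ is a nontrivial finite cyclic group. Put
\[
N=\sum_{g\in H}g,\qquad \Lambda=\Q[H]/(N).
\]
The ring $\Lambda$ is a product of cyclotomic fields, and $\Q[H]\cong\Lambda\times\Q$, where the second projection is the sum of the coefficients. An element of $\Lambda$ is a unit exactly when no nontrivial character of $H$ vanishes on it. For example, $1-g$ is a unit if $g$ generates $H$. When the twisted chain complex $C_*(Y;\Lambda)$ is acyclic, its Reidemeister torsion $\rho(Y)\in\Lambda^\times/\pm H$ is a topological invariant \cite{MilnorWh}. The following formula is classical \cite{Milnor,Turaev}.

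\begin{lemma}\label{lem:torsion}
Let $L\subset Y$ be a knot whose class generates $H$, and whose exterior $E$ has $H_1(E)=\langle t\rangle\cong\Z$. Let $s\in H$ be the image of $t$, and let $\Delta_E(t)$ be the Alexander polynomial of $E$. Then $C_*(Y;\Lambda)$ is acyclic if and only if $\Delta_E(s)$ is a unit of $\Lambda$, and in that case
\[
\rho(Y)=\frac{\Delta_E(s)}{(1-s)(1-[L])}.
\]
\end{lemma}
\begin{proof}
The exterior is simple homotopy equivalent to the complex of a presentation $\langle g_0,\dots,g_n\mid r_1,\dots,r_n\rangle$ in which $g_0$ represents $t$. The abelianized Fox matrix $(\partial r_i/\partial g_k)_{1\le i,k\le n}$ has determinant $\Delta_E(t)$, up to a sign and a power of $t$. To obtain $Y$ from $E$ we attach one two-cell and one three-cell. Filter the chain complex by the circle $g_0$, then $E$, then $Y$. Each of the three successive quotients consists of a single square matrix, and up to $\pm H$ their determinants are $1-s$, $\Delta_E(s)$ and $1-[L]$. The first and last are units, since $s$ and $[L]$ generate $H$. This gives the criterion for acyclicity, and the formula follows from the multiplicativity of torsion.
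\end{proof}

\subsection{The proof of Theorem~\ref{thm:restriction}}
For odd $p$, write
\[
D(t)=1-t+t^2-\cdots+t^{p-1}=\frac{1+t^p}{1+t}.
\]
The roots of $D$ are $2p$-th roots of unity other than $\pm1$. Since $\gcd(2p,4q)=2$,
\begin{equation}\label{eq:D}
D(\zeta)\ne0\qquad\text{whenever }\zeta^{4q}=1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:restriction}]
Let $Y=P(p,q)\cong S^3_{4q}(K)$. The class $T$ of a meridian of $K$ generates $H=H_1(Y)$, so $\Z[H]=R$.

We first choose $m$. The Seifert invariants describe $Y$ as surgery on an unknot with coefficient $-1$ and three of its meridians with coefficients $-2,-2,-p/q$. Let $z,x_1,x_2,y\in H$ be the meridians of these four components. The classes $x_1$ and $x_2$ are represented by the two singular fibers of order two. The relations in $H$ are
\[
z=x_1x_2y=x_1^2=x_2^2,\qquad z^q=y^p.
\]
Eliminating $z$ and $x_2$ leaves the relations $y^2=1$ and $x_1^{2q}=y^p$, with $x_2=x_1y$. Since $H$ is cyclic, $p$ is odd. Hence $y$ is the element of order two, and each of $x_1,x_2$ generates $H$. If $T=x_1^k$, then the exponents of $T$ with respect to the four generators $x_1^{\pm1},x_2^{\pm1}$ are $\pm k$ and $\pm k+2q$. One of these is congruent modulo $4q$ to an odd integer $m$ with $1\le m\le q$. Let $x$ be the corresponding generator. Then $T=x^m$, and the two singular fibers of order two, suitably oriented, represent $x$ and $xy$.

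Next we use the linking form. In an integral surgery diagram with linking matrix $Q$, the $i$-th meridian has self-linking $-(Q^{-1})_{ii}\in\Q/\Z$. Thus $\lk(T,T)=-\frac1{4q}$. In the diagram above, expand $-p/q$ into a chain of integrally framed unknots. For the component with meridian $x_1$ or $x_2$, eliminating the other rows and columns of $Q$ gives
\[
\frac1{(Q^{-1})_{ii}}=-2-\frac1{-1+\frac12+\frac qp}=\frac{4q}{p-2q}.
\]
So $\lk(x,x)=-\frac{p-2q}{4q}$, and the equality $\lk(T,T)=m^2\lk(x,x)$ is the congruence in \eqref{eq:m}.

Now let $L$ be the singular fiber that represents $x$. Its exterior $E$ is the union of fibered neighborhoods of the other two singular fibers, glued along a vertical annulus. Therefore
\[
\pi_1(E)=\langle\gamma,\delta\mid\gamma^2=\delta^p\rangle,
\]
where $\gamma$ represents $xy$. This is the group of the torus knot $T(p,2)$. So $H_1(E)=\langle t\rangle\cong\Z$ with $[\gamma]=t^p$, and $\Delta_E=D$. The image $s$ of $t$ generates $H$ and satisfies $s^p=xy$. It follows that $x=s^{p+2q}$, and then $T^m=x^{m^2}=s$ by \eqref{eq:m}.

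By \eqref{eq:D}, $D(s)$ is a unit of $\Lambda$, so $C_*(Y;\Lambda)$ is acyclic. The core of the surgery on $K$ represents $T$, because the surgery is integral. Applying Lemma~\ref{lem:torsion} to this core and to $L$, we get
\[
\frac{\Delta_K(T)}{(1-T)^2}=\frac{D(s)}{(1-s)(1-x)}\qquad\text{in }\Lambda^\times/\pm H.
\]
Since $(1-T)^2=-T(2-T-T^{-1})$, Equation~\eqref{eq:main} holds in $\Lambda$ for some $F=\pm T^j\Delta_K(T)$. Both of its sides vanish at $T=1$, so it holds in $\Q[H]$, and hence in $R$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Pbound}}\label{sec:Pbound}

In this section and the next, we assume $P(p,q)\cong S^3_{4q}(K)$ and keep the notation of Theorem~\ref{thm:restriction}. Both $x$ and $T=x^m$ are odd powers of the generator $s$. By Lemma~\ref{lem:degree}, we can write
\[
F=\sum_{i\in\Z/4q\Z}\beta_is^i,\qquad\beta_i\in\{-1,0,1\}.
\]
Split $F=F_0+F_1$ into its {\it even part} and its {\it odd part}, according to the parity of the exponent of $s$. Even and odd parts are also well defined modulo $s^{2q}+1$ and modulo $s^{2q}-1$. For $u\in\Z$, put
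\[
a_u=\beta_{2u}+\beta_{2u+2q},\qquad b_u=\beta_{2u-p}+\beta_{2u-p+2q}.
\]
These sequences have period $q$, and $|a_u|,|b_u|\le2$. Modulo $s^{2q}-1$ we have
\begin{equation}\label{eq:ab}
x=s^p,\qquad F_0=\sum_{u=0}^{q-1}a_us^{2u},\qquad xF_1=\sum_{u=0}^{q-1}b_us^{2u}.
\end{equation}

\begin{lemma}\label{lem:sign}
Each $a_u$ is $1$ or $-1$.
\end{lemma}
\begin{proof}
Work in $\Q[s]/(s^{2q}+1)$. Here $1-x=1+s^p=(1+s)D(s)$, and $D(s)$ is a unit by \eqref{eq:D}. So \eqref{eq:main} becomes
\[
(1-s^2)F=2-T-T^{-1}.
\]
Let $G=1+s^2+\cdots+s^{2q-2}$. Since $(1-s^2)G=2$, we get $2F=(2-T-T^{-1})G$, whose even part is $2F_0=2G$. Thus $\beta_{2u}-\beta_{2u+2q}=1$ for $0\le u<q$. It follows that $a_u$ is odd, and we know that $|a_u|\le2$.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $n_u$ be the number of integers $i$ with $0\le i<p$ and $i\equiv u\pmod q$. Then
\[
a_u+a_{u-p}=2n_u+2b_u.
\]
\end{lemma}
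\begin{proof}
Work modulo $s^{2q}-1$. Multiplying \eqref{eq:main} by $1+s+\cdots+s^{p-1}$ gives
\[
(1-x)^2F=(2-T-T^{-1})(1+s^2+\cdots+s^{2p-2}).
\]
The even part of this equation is
\[
(1+s^{2p})F_0-2xF_1=2(1+s^2+\cdots+s^{2p-2}).
\]
Compare the coefficients of $s^{2u}$, using \eqref{eq:ab}.
\end{proof}

\begin{prop}\label{prop:sum}
We have $2(a_0+a_1+\cdots+a_{q-1})=p-1$.
\end{prop}
\begin{proof}
Summing Lemma~\ref{lem:shift} over one period gives $\sum a_u-\sum b_u=p$. Also $\sum a_u+\sum b_u=\pm\Delta_K(1)=\pm1$. Hence $2\sum a_u=p\pm1$. By Lemma~\ref{lem:sign} and \eqref{eq:m},
\[
2\sum a_u\equiv2q\equiv p-1\pmod4,
\]
which determines the sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Pbound}]
Lemma~\ref{lem:sign} and Proposition~\ref{prop:sum} give $p-1\le2q$. For the case of equality, recall that $P(2q+1,q)\cong S^3_{4q}(T(2q+1,2))$; see \cite{Moser} and \cite[Lemma~2.1]{PrismI}. By \cite[Theorem~1.6]{NiZhang}, the only knot $K$ with $S^3_{4q}(K)\cong S^3_{4q}(T(2q+1,2))$ is $T(2q+1,2)$.
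\end{proof}

\section{The case $q<p<2q$}\label{sec:case}

We now assume that $q<p<2q$, and compute the sum in Proposition~\ref{prop:sum} in a second way. Since $p\not\equiv1\pmod{2q}$, the congruence in \eqref{eq:m} shows that $m\ne1$. Write
\[
m=2h+1,\qquad d=p-q,
\]
so that $h\ge1$ and $0<d<q$. As $\gcd(d,q)=1$ and $m\le q$, the $m$ integers $0,\pm d,\dots,\pm hd$ are distinct modulo $q$.

\begin{lemma}\label{lem:jumps}
For every $u$,
\[
a_u-a_{u-1}=
\begin{cases}
2,&\text{if }u\equiv vd\pmod q\text{ with }1\le v\le h,\\
-2,&\text{if }u\equiv-vd\pmod q\text{ with }1\le v\le h,\\
0,&\text{otherwise.}
\end{cases}
\]
In particular, $a_{vd-1}=-1$ for $1\le v\le h$.
\end{lemma}
\begin{proof}
Work modulo $s^{2q}-1$, and let
\begin{align*}
B&=(1-x^{-m})(1+x)(1+x+\cdots+x^{m-1})\\
&=x^m-x^{-m}+2\sum_{i=1}^{m-1}(x^i-x^{-i}).
\end{align*}
Multiplying \eqref{eq:main} by $1+s$ and using $T=x^m$, we get
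\[
(1-x)(1-s^2)F=(1-x^m)(1-x^{-m})(1+x)=(1-x)B.
\]
So $(1-s^2)F-B$ is unchanged by multiplication by the generator $x$, which means that all its coefficients are equal. Their sum is zero, and therefore $(1-s^2)F=B$. Since $x^2=s^{2d}$, the even part of this equation is
\[
(1-s^2)F_0=2\sum_{v=1}^h\big(s^{2vd}-s^{-2vd}\big).
\]
Comparing the coefficients of $s^{2u}$ gives the formula. The last assertion follows from Lemma~\ref{lem:sign}.
\end{proof}

The next lemma is the step that depends on $p>q$.

\begin{lemma}\label{lem:nowrap}
We have $a_{-1}=1$ and $hd<q$.
\end{lemma}
\begin{proof}
If $0\le u<d$, then $n_u=2$. Since $b_u\ge-2$, Lemma~\ref{lem:shift} gives
\begin{equation}\label{eq:key}
a_u+a_{u-d}\ge0\qquad\text{for }0\le u<d.
\end{equation}
Take $u=d-1$. As $a_{d-1}=-1$, we get $a_{-1}=1$.

We know that $hd\ne q$. Suppose that $hd>q$, and let $v$ be the least integer with $vd>q$. Then $2\le v\le h$, and $u=vd-1-q$ satisfies $0\le u<d$. By Lemma~\ref{lem:jumps},
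\[
a_u+a_{u-d}=a_{vd-1}+a_{(v-1)d-1}=-2,
\]
contradicting \eqref{eq:key}.
\end{proof}

\begin{prop}\label{prop:pq}
We have $m^2p-1=(m^2+2m-1)q$.
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:jumps} and~\ref{lem:nowrap}, in the range $0\le u<q$ the sequence rises at $u=vd$ and falls at $u=q-vd$, for $1\le v\le h$, and has no other jumps. Summing by parts and using $a_{-1}=1$,
\begin{align*}
\sum_{u=0}^{q-1}a_u&=qa_{-1}+\sum_{u=0}^{q-1}(q-u)(a_u-a_{u-1})\\
&=q+2\sum_{v=1}^h(q-vd)-2\sum_{v=1}^hvd\\
&=mq-\frac{m^2-1}2\,d.
\end{align*}
Proposition~\ref{prop:sum} now reads $p-1=2mq-(m^2-1)(p-q)$, which is the stated equation.
\end{proof}

\section{Proof of Theorem~\ref{thm:Realization}}\label{sec:Realization}

It remains to determine the Alexander polynomial and to recall the knots that realize the pairs we have found.

\begin{prop}\label{prop:Alexander}
If $q<p<2q$ and $S^3_{4q}(K)\cong P(p,q)\cong S^3_{4q}(K')$, then $\Delta_K=\Delta_{K'}$.
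\end{prop}
\begin{proof}
By Proposition~\ref{prop:pq}, the integer $m>1$ attached to either knot is a root of
\[
(p-q)\xi^2-2q\xi+q-1.
\]
This quadratic has positive leading coefficient, and its value at $\xi=1$ is $p-2q-1<0$. So it has only one root greater than $1$. The two knots therefore give the same $m$, and the same elements $s,x$ of $R$.

Let $F$ and $F'$ be the corresponding solutions of \eqref{eq:main}. Since $(1-s)(1-x)$ is a unit of $\Lambda$, we have $F-F'=kN$ for an integer $k$. Setting $T=1$ gives $4qk\in\{0,\pm2\}$, so $F=F'$. Hence
\[
\Delta_K(T)=T^j\Delta_{K'}(T)\qquad\text{in }R
\]
for some $j$; the sign is positive because both polynomials equal $1$ at $T=1$.

Let $\zeta$ be a primitive $4q$-th root of unity. The numbers $\Delta_K(\zeta)$ and $\Delta_{K'}(\zeta)$ are real by symmetry, and nonzero by \eqref{eq:main} and \eqref{eq:D}. So $\zeta^j$ is real, and $j\equiv0$ or $2q\pmod{4q}$. By Lemma~\ref{lem:degree}, the image in $R$ of either polynomial has an odd coefficient at $T^0$ and a zero coefficient at $T^{2q}$. This excludes $j\equiv2q$. Thus the two polynomials agree in $R$, and they are equal because their degrees are less than $2q$.
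\end{proof}

The realizing knots come from the list of Berge and Kang \cite{BergeKang}. Their prism manifold surgeries are identified, with orientations, in \cite{PrismI}.

\begin{theorem}[{\cite[Tables~2 and~4]{PrismI}}]\label{thm:BK}
If $q<p<2q$ and \eqref{eq:family} holds for an odd integer $r\le-3$, then $P(p,q)\cong S^3_{4q}(K_0)$ for a Berge--Kang knot $K_0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Realization}]
Suppose that $P(p,q)\cong S^3_{4q}(K)$. By Proposition~\ref{prop:pq} and Remark~\ref{rmk:congruence}, the odd integer $r=-m\le-3$ satisfies \eqref{eq:family}. Conversely, if \eqref{eq:family} holds, then Theorem~\ref{thm:BK} provides a Berge--Kang knot $K_0$ with $P(p,q)\cong S^3_{4q}(K_0)$. Any knot $K$ with this surgery has $\Delta_K=\Delta_{K_0}$ by Proposition~\ref{prop:Alexander}, and so $\widehat{HFK}(K)\cong\widehat{HFK}(K_0)$ by Theorem~\ref{thm:Lspace}.
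\end{proof}

\begin{rmk}
The smallest example is $P(11,7)$. Here $m=3$, $s=T^3$, $x=T^{19}$, and
\[
(a_0,\dots,a_6)=(1,1,1,-1,1,1,1).
\]
Equation~\eqref{eq:main} is solved by $F=-T^4\Delta_K(T)$, where, with $[i]=T^i+T^{-i}$,
\[
\Delta_K=1-[2]+[3]-[4]+[5]-[8]+[9].
\]
This gives genus $9$, determinant $11$ and $\Delta_K''(1)=62$, in agreement with the entry for the $28$--surgery on $-K(1,1,0)$ in \cite[Table~5]{NiZhang}.
\end{rmk}

\end{document}
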